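\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}

\begin{document}

\title[A short proof of the sharp embedding theorem]
{A short proof of the sharp embedding theorem for minimal dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Tsukamoto proved that a minimal system of mean dimension less than
$N/2$ embeds into the shift on $([0,1]^N)^{\mathbb{Z}}$.
We give a short, self-contained proof, which also yields the generic form of the
theorem for all systems with the marker property.
It uses only Urysohn's lemma, Baire's theorem and the pigeonhole principle.
\end{abstract}

\maketitle

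\section{Introduction}

\subsection{The sharp embedding theorem}

By a \textbf{dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a compact
metric space $(X,d)$. It is \textbf{minimal} if all its orbits are dense.
Let $C(X,[0,1]^N)$ be the space of continuous maps $X\to[0,1]^N$, with the uniform
distance. Each $f$ in this space has an \textbf{orbit map}
\[ I_f:X\to \left([0,1]^N\right)^{\mathbb{Z}},\qquad
   I_f(x)=\left(f(T^nx)\right)_{n\in\mathbb{Z}}, \]
which is continuous and carries $T$ to the shift. When $I_f$ is injective, it is an
\textbf{embedding} of $(X,T)$ into the shift.

Jaworski \cite{Jaw} showed that finite dimensional systems without periodic points
have such an embedding with $N=1$, and Auslander \cite{Aus} asked whether all minimal
systems do. Lindenstrauss and Weiss \cite{LW} gave a negative answer by means of
Gromov's mean dimension \cite{Gro}: an embedding forces $\mdim(X,T)\leq N$.
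In the other direction, Lindenstrauss \cite{Lin} embedded all minimal systems with
$\mdim(X,T)<N/36$. The sharp result is due to Gutman and Tsukamoto \cite{GT}.

\begin{theorem}[Main Theorem]\label{thm: main}
Every minimal system $(X,T)$ with
\[ \mdim(X,T)<\frac{N}{2} \]
embeds into the shift on $\left([0,1]^N\right)^{\mathbb{Z}}$.
\end{theorem}

The conclusion can fail when $\mdim(X,T)=N/2$ \cite{LT}.
Our purpose is to give a simple proof of Theorem \ref{thm: main}.

\subsection{Embedding via counting}

Call $A\subset X$ \textbf{$m$-sparse} if $A\cap T^nA=\emptyset$ for $0<n<m$, so that
an orbit visits $A$ at most once in any $m$ consecutive times.
The system has the \textbf{marker property} \cite{Gut} if for every $m$ some
$m$-sparse open set meets every orbit. Such a system has no periodic points.
We will prove the following.

\begin{theorem}\label{thm: marker}
Suppose $(X,T)$ has the marker property and $\mdim(X,T)<N/2$.
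Then the maps $f$ for which $I_f$ is an embedding form a dense $G_\delta$ subset of
$C(X,[0,1]^N)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: marker}]
If $X$ is finite, any injective $f$ will do.
An infinite minimal system has no periodic points, so a small enough open ball is
$m$-sparse. By minimality this ball meets every orbit.
Hence Theorem \ref{thm: marker} applies.
\end{proof}

The marker property passes to extensions, so extensions of infinite minimal systems
are covered as well.

Theorem \ref{thm: marker} is known, and only the proof is offered as new.
The original argument \cite{GT} uses band-limited functions, Voronoi tilings and real
algebraic geometry; Gutman, Qiao and Tsukamoto \cite{GQT} extended it to
$\mathbb{Z}^k$-actions with the marker property.
Several other proofs have appeared since, each as part of a more general result.
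Levin \cite{Lev} gave an elementary one, which first established genericity for minimal
systems. Naryshkin \cite{Nar} treated amenable group actions with the uniform Rokhlin
property and comparison. Gutman and Liu \cite{GL} obtained genericity in that setting
by polynomial perturbations and semialgebraic dimension estimates.
Shi \cite{Shi} proved a sharp theorem for Meyerovitch's dynamical dimension, using
generic banded matrices and Hall's marriage theorem. It implies Theorem
\ref{thm: marker} when combined with Meyerovitch's result \cite{Mey} that this
dimension equals $\mdim$ under the marker property.
(See also \cite{GLLM,GW} on finite-to-one maps; we have not examined the proofs there.)

The closest earlier work is Levin's. From it we take the plan of combining the families
of disjoint cells of Kolmogorov and Ostrand \cite{Kol,Ost} with the level function of
Lindenstrauss \cite{Lin}, and of finding a time at which two orbits are both covered
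by one family. To carry out this plan, Levin passes to the mapping torus and proves that
it has the same mean dimension. He then builds a cover adapted to the marker and an
auxiliary system of intervals, treats points near the marker separately, and counts
twice: once to synchronize the two orbits, and once to separate them.

All these extra steps are avoided here. We apply Baire's theorem to test functions with
sparse support instead of to $\varepsilon$-embeddings, and we give the level function a
slow drift before rounding it. A single count then finishes the proof.
Both devices have relatives in earlier work. Separating one pair of small sets at a time
goes back to Jaworski's theorem (see \cite[Chapter 13]{Aus}). Spending spare dimension on
information about distant times is the idea of the ``tax system'' of \cite{GT}.
The drift staggers discontinuities, as Levin does on the mapping torus.

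\section{Basic materials}

\subsection{Review of mean dimension}

Put $d_q(x,y)=\max_{0\leq i<q}d(T^ix,T^iy)$.
Let $\widim_\varepsilon(X,d_q)$ be the least dimension of a finite simplicial complex $P$
admitting a continuous map $\pi:X\to P$ such that $\pi(x)=\pi(y)$ implies
$d_q(x,y)<\varepsilon$. Then
\[ \mdim(X,T)=\sup_{\varepsilon>0}\,\lim_{q\to\infty}
   \frac{\widim_\varepsilon(X,d_q)}{q}. \]
We use this definition in the following form.

\begin{lemma}\label{lem: mdim}
Let $c>\mdim(X,T)$ and $\varepsilon>0$. For every sufficiently large $q$ there are
finitely many continuous functions $\psi_v:X\to[0,1]$ with these properties.

\noindent
(1) At each point at least one $\psi_v$ equals $1$, and at most $cq$ of them are nonzero.

\noindent
(2) If $\psi_v(x)>0$ and $\psi_v(y)>0$ for some $v$, then $d_q(x,y)<\varepsilon$.
\end{lemma}

\begin{proof}
For large $q$ there is a map $\pi:X\to P$ as above with $\dim P+1\leq cq$.
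By compactness, $d_q(x,y)<\varepsilon$ whenever $\pi(x)$ and $\pi(y)$ are close enough.
Subdivide $P$ so that this holds whenever they lie in the star of one vertex.
Let $\psi_v(x)$ be the barycentric coordinate of $\pi(x)$ at the vertex $v$,
divided by the largest barycentric coordinate of $\pi(x)$.
\end{proof}

\subsection{Perturbation on disjoint closed sets}

\begin{lemma}\label{lem: perturbation}
Let $f:X\to[0,1]$ be continuous, and let $C_1,\dots,C_r$ be disjoint nonempty closed
sets. Suppose $|f(z)-f(z')|<\delta$ whenever $z,z'$ lie in the same $C_k$.
Then there is a continuous $g:X\to[0,1]$ with $|g-f|<\delta$ which is constant on each
$C_k$ and takes different values on different $C_k$.
\end{lemma}

\begin{proof}
The numbers $t$ with $|t-f|<\delta$ on $C_k$ form an open set containing $f(C_k)$.
So we can choose such numbers $t_k\in[0,1]$, all distinct.
Take disjoint open sets $O_k\supset C_k$ with $|t_k-f|<\delta$ on $O_k$, and continuous
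$u_k:X\to[0,1]$ equal to $1$ on $C_k$ and to $0$ outside $O_k$.
Put $g=f+\sum_k u_k\cdot(t_k-f)$.
\end{proof}

\section{Main proposition and the proof of Theorem \ref{thm: marker}}

\subsection{Main proposition}

From now on $(X,T)$ has the marker property and $\mdim(X,T)<N/2$.
Fix a number $c>\mdim(X,T)$ and a natural number $\ell$ such that
\begin{equation}\label{eq: ell}
  \left(1+\frac{1}{\ell}\right)\left(c+\frac{1}{\ell}\right)<\frac{N}{2}.
\end{equation}
A \textbf{test function} is a continuous function $\varphi:X\to[0,1]$ such that the set
$\{\varphi>0\}$ is $8\ell^2$-sparse.

\begin{proposition}\label{prop: main}
For every test function $\varphi$, the set
\[ G_\varphi=\left\{g\in C(X,[0,1]^N)\,\middle|\,
   I_g(x)\neq I_g(y)\text{ whenever }\varphi(x)=1,\ \varphi(y)=0\right\} \]
is dense in $C(X,[0,1]^N)$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm: marker}, assuming Proposition \ref{prop: main}}

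Each $G_\varphi$ is open. Indeed, $g\in G_\varphi$ says that the compact sets
$I_g(\varphi^{-1}(1))$ and $I_g(\varphi^{-1}(0))$ are disjoint, and this survives a
small uniform change of $g$.

Fix a countable base of $X$. For each pair $B,B'$ of basic open sets such that
$\overline{B}\subset B'$ and $B'$ is $8\ell^2$-sparse, choose a test function equal to
$1$ on $\overline{B}$ and to $0$ outside $B'$.
As there are no periodic points, all small neighborhoods of a point are $8\ell^2$-sparse.
So for any $x\neq y$ one of the chosen functions has $\varphi(x)=1$ and $\varphi(y)=0$.
Therefore $I_g$ is injective exactly when $g$ belongs to the countably many
corresponding sets $G_\varphi$, and Baire's theorem completes the proof. \qed

\subsection{Ideas of the proof}

This subsection is only a guide, and nothing later depends on it.
The sequence $I_g(x)$ has one real entry for each \textbf{slot} $(n,j)$, where
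$n\in\mathbb{Z}$ and $1\leq j\leq N$.
Suppose first that orbits could be cut continuously into blocks of $q$ consecutive times.
A block has $qN$ slots, and its orbit segment is described by the values of the functions
$\psi_v$ at its first point. Give each slot its own threshold in $(0,1)$, and let it
record which values exceed that threshold. A slot fails only if some value is too near
its threshold, and each nonzero value spoils at most one slot.
So fewer than half of the slots fail, and any two orbits have a common working slot.
Two difficulties remain.

\begin{itemize}
\item \textbf{Difficulty 1.} Continuous blocks need not exist. A level function gives
orbits a real-valued clock, but its reading may stay at a discontinuity of rounding for a
long time. We let the clock run slightly fast, so that it passes these discontinuities
quickly. Then any two orbits are both cut correctly on some stretch of length $\ell q$,
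within time $7\ell q$ of the origin.

\item \textbf{Difficulty 2.} The common working slot may be several blocks away from time
$0$, and we cannot afford to record the whole orbit over that range. We record only the
values of $\varphi$ there, and at most $q/\ell$ of these are nonzero. It is essential that
the sparseness required of $\varphi$ does not depend on $q$.
\end{itemize}

\section{Markers and an integer clock}

Below, intervals of times consist of integers.

\begin{lemma}\label{lem: clock}
For every natural number $L$ there are a closed set $Y\subset X$ and a continuous function
$\kappa:Y\to\mathbb{Z}$ with the following property.
For any $x,y\in X$ there is an interval $W\subset[0,7L)$ of $L$ consecutive times such that
$T^nx,T^ny\in Y$ for all $n\in W$, and each of
\[ \kappa(T^nx)-n,\qquad \kappa(T^ny)-n \]
is independent of $n\in W$.
\end{lemma}

\begin{proof}
Put $m=7L$ and take an $m$-sparse open set $U$ meeting every orbit.
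By compactness there are a closed set $K\subset U$ and a natural number $R$ with
$X=TK\cup\dots\cup T^RK$.
Let $\chi:X\to[0,1]$ be continuous, equal to $0$ on $K$ and to $1$ outside $U$.
Lindenstrauss' level function is
\[ h(x)=\sum_{k\geq1}\chi(T^{-1}x)\chi(T^{-2}x)\cdots\chi(T^{-k}x). \]
The terms with $k\geq R$ vanish, so $h$ is continuous, and $h(Tx)=\chi(x)(1+h(x))$.
Hence $\xi=(1+1/m)h$ satisfies
\begin{equation}\label{eq: drift}
  \xi(Tx)=\xi(x)+1+\frac{1}{m}\qquad(x\notin U).
\end{equation}
Let $Y$ be the closed set where the fractional part of $\xi$ is at most $1-1/m$.
The function $\kappa=\lfloor\xi\rfloor$ is continuous on $Y$.

Call a time $n\in[0,m)$ \textbf{bad} for $x$ if $T^nx\in U$, or if the fractional part of
$\xi(T^nx)$ lies in $[1-1/m,1)$. If $n$ is not bad, then $T^nx\in Y$, and
(\ref{eq: drift}) gives $\lfloor\xi(T^{n+1}x)\rfloor=\lfloor\xi(T^nx)\rfloor+1$.

A point $x$ has at most three bad times. Indeed, at most one $n\in[0,m)$ has $T^nx\in U$,
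and removing it leaves at most two intervals. Along each of them, $\xi(T^nx)$ modulo $1$
advances by $1/m$ at every step. As the interval has at most $m$ elements, the fractional
part lies in $[1-1/m,1)$ at most once.

So $x$ and $y$ together have at most six bad times. One of the seven intervals
$[kL,(k+1)L)$, $0\leq k\leq6$, contains none of them, and we take it as $W$.
\end{proof}

\section{Proof of Proposition \ref{prop: main}}

\subsection{Setting of the proof}

Let a test function $\varphi$, a map $f=(f_1,\dots,f_N)\in C(X,[0,1]^N)$ and $\delta>0$
be given. We will find $g\in G_\varphi$ with $|g_j-f_j|<\delta$ for all $j$.

Choose $\varepsilon>0$ so that $d(z,z')<\varepsilon$ implies $|f_j(z)-f_j(z')|<\delta$
for all $j$. Apply Lemma \ref{lem: mdim} with $q$ a large multiple of $\ell$ to get the
functions $\psi_v$. Apply Lemma \ref{lem: clock} with $L=\ell q$ to get $Y$ and $\kappa$.

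Let $\Psi$ be the finite family consisting of all the $\psi_v$ and of the functions
\[ \varphi\circ T^s\qquad(-7L\leq s<L). \]
The range of $s$ splits into $q/\ell$ intervals of length $8\ell^2$, so at most $q/\ell$
of the latter functions are nonzero at any point. Thus at every point at most
\[ D=\left(c+\frac{1}{\ell}\right)q \]
members of $\Psi$ are nonzero. By (\ref{eq: ell}),
\begin{equation}\label{eq: half}
  (\ell+1)D<\frac{LN}{2}.
\end{equation}

\subsection{Construction of the map $g$}

Choose $qN$ pairwise disjoint intervals
\[ J_{ij}=(a_{ij},b_{ij}),\qquad 0<a_{ij}<b_{ij}<1
   \qquad(0\leq i<q,\ 1\leq j\leq N), \]
and define closed sets
\[ Z_{ij}=\left\{z\in Y\,\middle|\,\kappa(z)\equiv i \ (\mathrm{mod}\ q),\
   \psi(T^{-i}z)\notin J_{ij}\text{ for all }\psi\in\Psi\right\},
   \qquad Z_j=\bigcup_{i=0}^{q-1}Z_{ij}. \]
For fixed $j$ the sets $Z_{ij}$ are disjoint.
Divide each $Z_{ij}$ into \textbf{cells}: two of its points $z,z'$ are in the same cell if,
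for every $\psi\in\Psi$, the numbers $\psi(T^{-i}z)$ and $\psi(T^{-i}z')$ both lie in
$[0,a_{ij}]$ or both lie in $[b_{ij},1]$.
This partitions $Z_j$ into finitely many closed cells.
For $z,z'$ in one cell of $Z_{ij}$ and $\psi\in\Psi$,
\begin{equation}\label{eq: cell}
  \psi(T^{-i}z)=1\ \Longrightarrow\ \psi(T^{-i}z')>0.
\end{equation}

Apply (\ref{eq: cell}) to a function $\psi_v$ with $\psi_v(T^{-i}z)=1$.
Lemma \ref{lem: mdim} (2) gives $d_q(T^{-i}z,T^{-i}z')<\varepsilon$.
Since $0\leq i<q$, we get $d(z,z')<\varepsilon$, and so $|f_j(z)-f_j(z')|<\delta$.
By Lemma \ref{lem: perturbation} there is a continuous $g_j:X\to[0,1]$ with
$|g_j-f_j|<\delta$ which takes distinct constant values on the cells of $Z_j$.
Put $g=(g_1,\dots,g_N)$.

\subsection{Counting the slots}

Suppose $I_g(x)=I_g(y)$ and $\varphi(x)=1$. We must show that $\varphi(y)>0$.
Let $W$ be the interval given by Lemma \ref{lem: clock} for $x$ and $y$.
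Say that a slot $(n,j)\in W\times\{1,\dots,N\}$ \textbf{fails} for $x$ if
$T^nx\notin Z_j$.

We claim that at most $(\ell+1)D$ slots fail for $x$.
There is an integer $p$ with $\kappa(T^nx)=n-p$ for all $n\in W$.
Cut $\mathbb{Z}$ into the blocks $[t,t+q)$ with $t\equiv p\pmod q$.
Since $W$ has length $\ell q$, it meets at most $\ell+1$ blocks. Fix one of them.
If $n=t+i\in W$ with $0\leq i<q$, then
\[ T^nx\in Y,\qquad \kappa(T^nx)\equiv i\pmod q,\qquad T^{-i}(T^nx)=T^tx. \]
So the slot $(t+i,j)$ can fail only if $J_{ij}$ contains one of the numbers $\psi(T^tx)$,
$\psi\in\Psi$. At most $D$ of these numbers are nonzero, and the intervals $J_{ij}$ are
disjoint and do not contain $0$. Hence at most $D$ slots fail in each block, which proves
the claim.

The same bound holds for $y$, using its own blocks.
There are $LN$ slots in all, so by (\ref{eq: half}) some slot $(n,j)$ fails for neither
point. Then $T^nx$ and $T^ny$ lie in $Z_j$, and $g_j(T^nx)=g_j(T^ny)$.
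Hence they lie in the same cell of some $Z_{ij}$.

Since $0\leq n<7L$ and $0\leq i<q\leq L$, the function $\psi=\varphi\circ T^{i-n}$ belongs
to $\Psi$. It satisfies
\[ \psi\left(T^{-i}(T^nx)\right)=\varphi(x)=1,\qquad
   \psi\left(T^{-i}(T^ny)\right)=\varphi(y). \]
Now (\ref{eq: cell}) gives $\varphi(y)>0$. Thus $g\in G_\varphi$.
This proves Proposition \ref{prop: main}, and with it Theorems \ref{thm: marker} and
\ref{thm: main}. \qed

\end{document}
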